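\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\T{{\mathbb T}}
\def\HH{{\mathbb H}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cF{{\mathcal F}}
\def\cM{{\mathcal M}}
\def\cO{{\mathcal O}}
\def\cP{{\mathcal P}}
\def\cQ{{\mathcal Q}}
\def\cR{{\mathcal R}}
\def\cS{{\mathcal S}}
\def\cT{{\mathcal T}}
\def\Mod{{\rm Mod}}
\def\GV{{\rm GV}}
\def\SL{{\rm SL}}
\def\vol{{\rm vol}}
\def\dv{{\rm div}\,}
\def\id{{\rm Id}}
\def\ot{\otimes}
\def\ve{\varepsilon}
\def\pw{{\mathsf w}}

\begin{document}

\title{Godbillon-Vey class and prescribed flow of weights}
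\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Connes, the flow of weights of a foliation with non-zero
Godbillon-Vey class carries an invariant probability measure. We prove the
converse for all smooth conservative flows, and show that it fails in general.
Every ergodic volume preserving flow on a closed oriented manifold is the flow of
weights of an ergodic amenable foliation of a closed manifold with non-zero
Godbillon-Vey class. In particular, all the types ${\rm III}_\lambda$,
$0\le\lambda\le 1$, occur. In the other direction, an ergodic flow of weights
arising in this way is a quotient of the Mackey range of a smooth cocycle over a
smooth conservative flow, and therefore has finite entropy. Together, the two
results characterize such flows up to passage to quotients.
\end{abstract}

\maketitle

\section*{Introduction}

The leaf space of a foliation is often of type III. Twisted spectral triples
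\cite{C-M} were devised to do index theory on such spaces without first reducing
them to type II, and Moscovici \cite{Mo} obtained a local index formula for them
when the holonomy consists of similarities. Behind this program lies the question of
what the characteristic classes of a type III space know about its modular
structure. The K-homology class is insensitive to the twist, which under a mild
regularity assumption can be removed altogether \cite{GMR}. The class which does respond to
the modular structure is that of Godbillon and Vey. It appears when the transverse
fundamental cocycle is differentiated along the modular flow \cite{C86, C-M}, and it
vanishes on the similarity foliations of \cite{Mo}.
\medskip

Following work of Duminy and of Heitsch and Hurder \cite{HH}, Hurder and Katok
\cite{HK} proved that the von Neumann algebra of a foliation with non-zero
Godbillon-Vey class has a summand of type III. Connes \cite{C86},
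\cite[III.6]{book} obtained from cyclic cohomology the finer statement that its flow of
weights has an invariant probability measure. Recent accounts are given in
\cite{AAS, CK}, and a variant for transversely affine foliations in \cite{Y}.
Much less is known about which factors actually occur. The standard example, the
Anosov foliation of a hyperbolic surface, gives the injective factor of type
${\rm III}_1$, whose flow of weights is a point. Coupling it to a smooth flow yields
foliations with prescribed flow of weights \cite[I.4]{book}, but this raises the
codimension and kills the Godbillon-Vey class. We know of no earlier example of type
${\rm III}_\lambda$, $\lambda<1$, with non-zero class, and of no constraint beyond
that of Connes.
\medskip

In this paper we show that the dividing line is smoothness. \emph{Every ergodic
volume preserving smooth flow on a closed oriented manifold is the flow of weights of
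an injective factor which comes from a foliation of a closed manifold with non-zero
Godbillon-Vey class} (Theorem \ref{main}). The same holds for the Mackey range of any
smooth cocycle with non-zero mean over such a flow. Conversely, \emph{if the
Godbillon-Vey class is non-zero, every ergodic quotient of the flow of weights is a
quotient of the Mackey range of such a cocycle over a volume preserving smooth flow,
and has finite entropy} (Theorem \ref{nec}). This gives an exact criterion at the level
of quotients (Corollary \ref{crit}). For instance, a Bernoulli flow occurs if and only
if its entropy is finite.
\medskip

The difficulty in the realization theorem is that each transverse dimension added to
accommodate the flow raises the degree of the Godbillon-Vey class by two. It has to be
matched by a cycle made of further holonomy, and this cycle must be invariant
under the flow. We use cycles in the discrete additive group of smooth functions.
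These satisfy only algebraic relations, whereas the invariance of a volume form is a
consequence of the chain rule. The heart of the proof is that both the Leibniz rule and
the chain rule become valid modulo a solvable group of measure preserving
transformations of auxiliary variables. The first step recalls the appearance of
K\"ahler differentials in the homology of discrete groups of isometries \cite{Du}. The
second is an infinite repetition argument, in the spirit of Mather \cite{Ma}. To turn
the cycle into a Godbillon-Vey number we use flat bundles with commuting flows, as
Heitsch does in \cite{He}, glued by the flattening trick of Muller and Tsuboi
(see \cite{Ts, Pa}).
\medskip

We begin in \S 1 with the definitions. The necessary condition is proved in \S 2. In
\S 3 we construct the model fiber, and test it by realizing the Powers factors in
codimension two. The invariant cycles and the realization theorem occupy \S 4.

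\section{Foliations of type III and their invariants}

All manifolds and foliations are of class $C^\infty$. Measure theoretic notions on a
manifold refer to the Lebesgue class.

\subsection{Flow of weights}
Let $\cF$ be a foliation of codimension $q$ of a manifold $V$, not necessarily
compact. We denote by $\cM(\cF)$ the von Neumann algebra of random operators on the
$L^2$-spaces of the leaves \cite[I.4]{book}, that is, the algebra of the measured
equivalence relation defined by $\cF$.

Fix a smooth positive transverse density. A {\it modular form} is a $1$-form $\eta$ on
$V$ whose integral along any path in a leaf is the logarithmic Jacobian of the
holonomy. The equation $dr=\eta$ lifts the leaves to $V\times\R$. The translations in
$r$ act on the algebra of bounded measurable functions which are constant along the
lifted leaves. The resulting flow $\Mod(\cF)$ is the {\it flow of weights} of
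$\cM(\cF)$, see \cite{CT, FM}. (Our statements do not depend on the convention for the
direction of time.) It is ergodic exactly when $\cM(\cF)$ is a factor. Injective factors
of type III are classified by their flow of weights \cite{C76, Kr, Ha}. The flow is a point in
type ${\rm III}_1$, periodic of period $-\log\lambda$ in type ${\rm III}_\lambda$,
and properly ergodic in type ${\rm III}_0$.

A nonsingular flow $Z$ is a {\it quotient} of $Z'$ if there is an equivariant unital normal
homomorphism $L^\infty(Z)\to L^\infty(Z')$.

\subsection{Godbillon-Vey class}
The form $\eta$ is closed along the leaves. Hence $d\eta$ lies in the ideal generated
by the differentials of local transverse coordinates $x_1,\dots,x_q$, and
\begin{equation}\label{div}
(d\eta)^q \quad\text{is locally divisible by}\quad dx_1\wedge\dots\wedge dx_q .
\end{equation}
Up to sign, the Godbillon-Vey class is
$\GV(\cF)=[\eta\wedge(d\eta)^q]\in H^{2q+1}(V,\R)$. It is natural under transverse maps.

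\subsection{Conservative systems}
\begin{defn}
A {\em conservative system} $(S,\varphi,c)$ consists of a closed connected oriented
manifold $S$ with a volume form $\vol$, a smooth flow $\varphi_t$ preserving $\vol$, and a
function $c\in C^\infty(S,\R)$ with $\int_S c\,\vol\neq0$.
\end{defn}

Put $c_t=\int_0^t c\circ\varphi_s\,ds$. The {\it Mackey range} $\Mod(\varphi,c)$ is the
flow induced by the translations in $r$ on the functions in $L^\infty(S\times\R)$ which are
invariant under
$$
(x,r)\mapsto(\varphi_t x,\ r+c_t(x)),\qquad t\in\R .
$$
It is ergodic if $\varphi$ is. For $c=-1$ the invariant functions are the functions of
$\varphi_r x$, so that $\Mod(\varphi,-1)$ is $\varphi$ itself.

\subsection{Suspensions}\label{susp}
If $\cF$ is a suspension with closed fiber $Y$ and total holonomy group $G$, then
$\Mod(\cF)$ is given by the functions on $Y\times\R$ invariant under
$$
(y,r)\mapsto (hy,\ r+\log{\rm Jac}(h,y)),\qquad h\in G .
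$$
The Jacobian may be taken relative to any $\sigma$-finite measure in the Lebesgue class.

\begin{lem}\label{enlarge}
Suppose that a suspension with fiber $Y$, over a closed connected oriented manifold $B$, has
non-zero Godbillon-Vey class. Let $G$ be a finitely generated group of orientation
preserving diffeomorphisms of $Y$ containing its holonomy group. Then $G$ is the
holonomy group of a suspension over a closed oriented manifold, with non-zero
Godbillon-Vey class.
\end{lem}

\begin{proof}
Take the connected sum of $B\times S^2$ with copies of $S^1\times S^{\dim B+1}$, away
from $B\times\{pt\}$, and send the new free generators of the fundamental group to
generators of $G$. Over $B\times\{pt\}$ the new foliation restricts to the old one.
\end{proof}

Let $\hat\Gamma$ be the preimage, among the real $2\times 2$ matrices of determinant $\pm1$,
of a cocompact reflection group of the hyperbolic plane $\HH$. We fix an element
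$J\in\hat\Gamma$ of determinant $-1$, and a torsion free subgroup
$\Gamma\subset\hat\Gamma\cap\SL_2(\R)$ of finite index. By Moore's theorem $\Gamma$ is
ergodic on $\R^2$, see \cite[\S2.2]{Z}.

\begin{lem}\label{inj}
Suppose that the holonomy group $G$ of a suspension $\cF$ lies in
$\hat\Gamma\times G_0$, with $G_0$ solvable. If there is a nonsingular map
$Y\to\R P^1$ which is equivariant for the projection $G\to\hat\Gamma$, then $\cM(\cF)$ is injective.
\end{lem}

\begin{proof}
The group $\hat\Gamma$ acts amenably on $\R P^1$. Hence so does $G$, which maps to
$\hat\Gamma$ with amenable kernel. An extension of an amenable action is amenable
\cite[\S4.3]{Z}. So the orbit relation on $Y$ is amenable, and its algebra is injective.
\end{proof}

\section{Constraints imposed by the Godbillon-Vey class}

\begin{thm}\label{nec}
Suppose that $\GV(\cF)\neq0$, and let $Z$ be an ergodic quotient of $\Mod(\cF)$. Then $Z$ is a
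quotient of the Mackey range of a conservative system. It has an invariant probability
measure in its measure class, and the entropy of this measure is finite.
\end{thm}

The existence of the invariant measure is Connes' theorem. A direct proof comes out of
the argument. We write $\theta_t$ for the flow on $Z$.

\subsection{The associated conservative system}
By Thom's theorem there are a closed connected oriented manifold $S$ of dimension $2q+1$
and a smooth map $f:S\to V$ such that $\int_S f^*(\eta\wedge(d\eta)^q)\ne0$. Choose a volume
form on $S$, and define a vector field $\xi$ and a function $c$ by
$$
i_\xi\vol=f^*(d\eta)^q,\qquad c=(f^*\eta)(\xi).
$$
The flow $\varphi$ of $\xi$ preserves $\vol$, and $c\,\vol=f^*(\eta\wedge(d\eta)^q)$.
Thus $(S,\varphi,c)$ is a conservative system.

Let $O$ be the invariant open set where $\xi\neq0$. By \eqref{div}, the forms
$f^*dx_i$ are independent on $O$, and $f^*dx_i\wedge i_\xi\vol=0$. So on $O$ the map $f$
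is transverse to $\cF$ and sends $\xi$ to vectors tangent to the leaves. Consequently
$f\times\id:O\times\R\to V\times\R$ is transverse to the lifted foliation, and it sends
the curves $t\mapsto(\varphi_tx,r+c_t(x))$ into lifted leaves. By transversality, saturated null
sets have null preimages. Pulling back therefore gives an equivariant normal homomorphism
from $L^\infty(Z)$ to the invariant functions on $O\times\R$.

Outside $O$ the flow is trivial and $c=0$. There we pull back by
$(x,r)\mapsto\theta_r\pi(x)$, where $\pi$ is any Borel map to $Z$ under which null sets
have null preimages. This shows that $Z$ is a quotient of $\Mod(\varphi,c)$.

\subsection{Invariant measure and entropy}
By Mackey's point realization theorem and Fubini's theorem, the quotient is induced by a
nonsingular map $\Pi(x,r)=\theta_r\pi(x)$. Here $\pi:S\to Z$ is Borel and satisfies, for each $t$,
\begin{equation}\label{equiv}
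\pi(\varphi_tx)=\theta_{-c_t(x)}\pi(x)\qquad\text{a.e.}
\end{equation}
Fix $\chi\in C_c^\infty(\R)$ of integral $1$. For a bounded Borel function $F$ on $Z$ put
$F_\chi=\int\chi(r)\,F\circ\theta_r\,dr$ and $m(F)=\int_S c\,(F_\chi\circ\pi)\,\vol$.
Then $m$ is an absolutely continuous signed measure on $Z$, of total mass
$\int_S c\,\vol\ne0$. The integral of $F_\chi\circ\pi\circ\varphi_t$ does not depend on $t$.
Differentiating it at $t=0$ by means of \eqref{equiv}, we get
$\frac{d}{dt}m(F\circ\theta_t)|_{t=0}=0$ for every $F$. Hence $m$ is invariant. By ergodicity,
the probability measure $\nu=|m|/\|m\|$ belongs to the measure class of $Z$.

Choose $\tau>0$ such that $T=\theta_\tau$ is ergodic. On
$S\times[0,\tau)\cong S\times\R/\tau\Z$, with its normalized volume $\mu$, consider
the volume preserving diffeomorphism
$$
g(x,r)=\big(\varphi_1x,\ r+c_1(x)-\tau\, n(x,r)\big),\qquad
n(x,r)=\lfloor (r+c_1(x))/\tau\rfloor .
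$$
It has finite entropy \cite{Ku}, and $\Pi\circ g=T^{-n}\Pi$ by \eqref{equiv}.
Put $n_L=\sum_{j<L}n\circ g^j$ and $\bar n=\lim n_L/L$. The mean of $\bar n$ is that of
$c/\tau$, so $\int|\bar n|\,d\mu>0$.

Let $\cP$ be a finite partition of $Z$, and let $K=\max|n|$. Let $\cQ$ be the finite
partition generated by $n$ and by $\Pi^{-1}\bigvee_{|j|\le K}T^j\cP$. Modulo null sets, the atom
$\cQ_L(y)$ of $y$ in $\bigvee_{j<L}g^{-j}\cQ$ is mapped by $\Pi$ into a single atom of the join of
the $T^i\cP$, with $i$ between $0$ and $n_L(y)$. The Shannon-McMillan-Breiman theorem gives the exponential
decay rate of the $\nu$-measure of this atom. Since $\Pi_*\mu\ll\nu$, the martingale
theorem shows that the ratio of its $\Pi_*\mu$-measure to its $\nu$-measure stays bounded,
for almost every $y$. Therefore
$$
\liminf_{L\to\infty}-\frac1L\log\mu(\cQ_L(y))\ \ge\ |\bar n(y)|\,h_\nu(T,\cP)\qquad\text{a.e.}
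$$
By Fatou's lemma, $h_\mu(g)\ge h_\nu(T,\cP)\int|\bar n|\,d\mu$. As $\cP$ is
arbitrary, $h_\nu(T)$ is finite. This proves Theorem \ref{nec}. \qed

\section{Flattened spheres and the Powers factors}

\subsection{The model fiber}\label{model}
Let $W$ be the sphere of rays $[v,\ell,m]$ in $\R^2\times\R\times\R$. The group ${\rm GL}_2(\R)$ acts
on $W$ through $v$. It commutes with the sign changes $\iota_\ell,\iota_m$ of $\ell$ and $m$, and with
the two commuting flows
\begin{align*}
A_a&:\ \ell\mapsto e^{a}\ell\ \ \text{where }\ell>0, &&\text{the identity where }\ell\le0,\\
B_b&:\ m\mapsto e^{-b}m\ \ \text{where }m>0, &&\text{the identity where }m\le0 .
\end{align*}
These flows are not smooth for the standard structure, so we change it. Let $\vartheta$ be an odd
homeomorphism of $\R$ which restricts to a diffeomorphism of $(0,\infty)$ and equals
$\exp(-e^{1/t})$ for small $t>0$. As coordinates on the sets $v\ne0$, $\pm\ell>0$ and $\pm m>0$ we take,
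respectively,
$$
\Big(\frac v{|v|},\,\vartheta^{-1}\big(\tfrac\ell{|v|}\big),\,\vartheta^{-1}\big(\tfrac m{|v|}\big)\Big),\qquad
\Big(\frac v{|\ell|},\,\vartheta^{-1}\big(\tfrac m{|\ell|}\big)\Big),\qquad
\Big(\frac v{|m|},\,\vartheta^{-1}\big(\tfrac \ell{|m|}\big)\Big).
$$
For small $t>0$ one has
$$
\vartheta^{-1}(e^a\vartheta(t))=\frac{t}{1+t\log(1-ae^{-1/t})},
$$
which agrees with $t$ to infinite order at $t=0$, locally uniformly in $a$. Thus, in the
coordinate $t$, multiplication by two unrelated smooth positive factors on the two sides of
$0$ is a smooth operation. It follows that the above charts are compatible and that all
our actions are smooth. Moreover, the generators $X_A$, $X_B$ of the two flows vanish to infinite
order along $\ell=0$ and $m=0$, respectively.

On each of the four open quadrants $\pm\ell>0$, $\pm m>0$ we use the coordinates
$$
\bar v=v/|m|\in\R^2,\qquad \bar\ell=\log|\ell/m|\in\R,
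$$
and the measure $d\bar v\,d\bar\ell$. Where they act non-trivially, the flows are
\begin{equation}\label{AB}
A_a(\bar v,\bar\ell)=(\bar v,\bar\ell+a),\qquad
B_b(\bar v,\bar\ell)=(e^b\bar v,\bar\ell+b).
\end{equation}
Hence $\hat\Gamma$, $A_a$, $\iota_\ell$ and $\iota_m$ preserve the measure. The Jacobian of $B_b$ is
$e^{2b}$ on $m>0$, and $1$ on $m<0$.

A point $z\in\HH$ determines a Euclidean norm $|\cdot|_z$ on $\R^2$. The derivative of
$\log|v|_z$ with respect to $z$ defines a $1$-form $\omega$ on the closed manifold
$L=(\HH\times S^1)/\Gamma\cong\Gamma\backslash\SL_2(\R)$, where $S^1$ is the circle of rays
in $\R^2$. This is a non-zero left invariant form which vanishes on the generators of the
rotations and of the upper unipotent group. The bracket of these two generators is a non-zero
diagonal matrix. Hence, as in Roussarie's classical computation,
\begin{equation}\label{rous}
\int_L\omega\wedge d\omega\neq0 .
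\end{equation}

We give $(\HH\times W)/\Gamma$ the fiberwise volume obtained by translating an
${\rm SO}(2)$-invariant smooth volume on $W$. On a quadrant it has the form
$e^{\psi(\rho,\bar\ell)}d\bar v\,d\bar\ell$, where $\rho=\log|\bar v|_z$. Put
$$
y_1=\partial\psi/\partial\rho,\qquad y_2=\partial\psi/\partial\bar\ell .
$$
The logarithmic derivative of the volume in the direction of $\HH$ is $y_1\omega$. On the
quadrant $\ell,m>0$ one has, by \eqref{AB},
\begin{equation}\label{divs}
\dv X_A=y_2,\qquad \dv X_B=2+y_1+y_2 .
\end{equation}

\subsection{A test in codimension two}
The mechanism is already visible on the $2$-sphere $W_0=\{\ell=0\}$.

\begin{prop}\label{powers}
For every $0<\lambda<1$ there is a transversely oriented foliation of codimension two of a
closed oriented manifold, with non-zero Godbillon-Vey class, whose von Neumann algebra is the injective
factor of type ${\rm III}_\lambda$.
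\end{prop}

\begin{proof}
Let $e^{-2b}=\lambda$, and suspend the action of $\Gamma\times\langle B_b\rangle$ on $W_0$ over
$\HH/\Gamma\times\R/\Z$. Let $s$ be the coordinate on the circle, and put $\beta=b\,ds$. Write the fiberwise
volume on each hemisphere as $e^{\psi(\rho)}d\bar v$, and put $y=\psi'$. On $m<0$ the modular form is $y\omega$,
and the Godbillon-Vey form vanishes. On $m>0$,
$$
\eta=2\beta+y(\omega+\beta),\qquad
\eta\wedge(d\eta)^2=4\,\beta\wedge y\,dy\wedge\omega\wedge d\omega .
$$
At the pole $y=0$, since the volume is smooth there. On the equator $y=-2$, since
$\dv X_B=2+y$ vanishes there. By \eqref{rous} the Godbillon-Vey number is non-zero.

Using Lemma \ref{enlarge}, adjoin $J\iota_m$ to the holonomy group. All Jacobians relative to
$d\bar v$ lie in $\lambda^\Z$, the group $\Gamma$ is ergodic on each hemisphere, and
$J\iota_m$ exchanges the two. So the invariant functions on $W_0\times\R$ are the functions of
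$r$ of period $2b$. The algebra is injective by Lemma \ref{inj}, applied to the direction of $v$.
\end{proof}

Here the Jacobian is locally constant outside a null set. Were it locally constant everywhere,
as for a similarity foliation, $\eta$ could be taken closed and the class would vanish.

\subsection{Godbillon-Vey number of a twisted product}
Let $M$ be a closed oriented manifold of dimension $2N+2$, with a foliation $\cF_M$ of
codimension $N$ and a modular form $\eta_M$. Let $\alpha,\beta$ be $1$-forms on $M$ which are closed along
the leaves. On $V=M\times(\HH\times W)/\Gamma$, the directions of $\HH$ and the vectors
$$
\xi+\alpha(\xi)X_A+\beta(\xi)X_B,\qquad \xi\in T\cF_M,
$$
span a foliation $\cF$ of codimension $q=N+3$. Note that $\dim V=2q+1$.

\begin{prop}\label{gv}
Assume that $\eta_M$ and $\beta$ are products of smooth functions with one and the same closed $1$-form, and
that $\int_M\eta_M\wedge\alpha\wedge(d\alpha)^N=0$. Then
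$$
\int_V\GV(\cF)=C\int_M\beta\wedge\alpha\wedge(d\alpha)^N,\qquad\text{with } C\ne0 .
$$
\end{prop}

\begin{proof}
The part of $V$ where $\ell,m>0$ and $v\ne0$ is $M\times L\times\R^2$, with coordinates $(\rho,\bar\ell)$ on the
last factor. Put $\gamma=\eta_M+2\beta$. By \eqref{divs}, the modular form there is
\begin{align*}
\eta&=\gamma+y_1(\omega+\beta)+y_2(\alpha+\beta),\\
d\eta&=dy_1\wedge(\omega+\beta)+dy_2\wedge(\alpha+\beta)
+d\gamma+y_1(d\omega+d\beta)+y_2(d\alpha+d\beta).
\end{align*}
A non-zero term of $\eta\wedge(d\eta)^q$ must contain both $dy_1$ and $dy_2$. It then contains
$\omega+\beta$ and $\alpha+\beta$, so the factor $\eta$ may be replaced by $\gamma$. By hypothesis, the
product of $\gamma$ with each of $\beta$, $d\beta$, $d\gamma$ is zero. Finally, the degree along $L$
must be $3$. We obtain
\begin{equation}\label{form}
\eta\wedge(d\eta)^q=\pm\, q(q-1)(q-2)\ \big(\gamma\wedge\alpha\wedge(d\alpha)^N\big)\wedge
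(\omega\wedge d\omega)\wedge\big(y_1y_2^N\,dy_1\wedge dy_2\big).
\end{equation}

The plane $\R^2$ is the interior of the smooth triangle
$$
\Delta=\{[(v_1,0),\ell,m]:\ v_1,\ell,m\ge0\}\subset W,
$$
to which $y_1,y_2$ extend smoothly by \eqref{divs}. On the side $v_1=0$ one has $y_1=0$, since the volume is
smooth in $\bar v$. On the side $\ell=0$ one has $y_2=0$, and on the side $m=0$ one has $y_1+y_2=-2$, because
$X_A$ and $X_B$ are flat along these sides. By Stokes' theorem, the integral of the last factor of \eqref{form} over $\Delta$ is, up to
sign, the integral of $y_1y_2^N$ over the triangle with vertices $(0,0)$, $(-2,0)$, $(0,-2)$.
The integrand has constant sign there, so the integral is non-zero. In view of \eqref{rous}, this quadrant
contributes a non-zero multiple of $\int_M\beta\wedge\alpha\wedge(d\alpha)^N$.

On the other quadrants the same computation applies, with $\alpha$ replaced by $0$ if $\ell<0$, and
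$\beta$ replaced by $0$ if $m<0$. By hypothesis they contribute nothing.
\end{proof}

\section{Invariant cycles and the realization theorem}

For a closed oriented manifold $X$ of dimension $N$, we regard $\cA=C^\infty(X,\R)$ as a discrete
abelian group and put
$$
\Lambda=\textstyle\bigwedge^{N+1}_\Z\cA=\bigwedge^{N+1}_\Q\cA .
$$
There is a natural map from $\Lambda$ to the $N$-forms on $X$,
$$
\kappa(F_0\wedge\dots\wedge F_N)=\sum_{i=0}^N(-1)^iF_i\;dF_0\wedge\dots\wedge\widehat{dF_i}\wedge\dots\wedge dF_N .
$$

Let $Y$ be a closed oriented manifold of dimension $p$, with a volume form $\vol_Y$, embedded in a torus
$\T^d$. Put $n=p+d+1$ and
$$
X_1=Y\times(\R P^1)^{d+1},\qquad X=X_1\times\T^n,\qquad N=2n .
$$
We write $w_0,\dots,w_d$ for the affine coordinates on $(\R P^1)^{d+1}$, and $u_j=e^{it_j}$ for the
coordinates on $\T^n$. Two kinds of diffeomorphisms of $X$ will be used. The {\it translations}
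$T_j$ are given by $w_j\mapsto w_j+1$. The {\it rotations} act on the fibers of $X\to X_1$, and form the group
$K=C^\infty(X_1,\T^n)$. Both kinds preserve the orientation and the measure $\mu=\vol_Y\,dw\,dt$.

\begin{prop}\label{cycle}
Let $g$ be a diffeomorphism of $Y$ preserving $\vol_Y$, and put $h_0=g\times\id$. There are
translations or rotations $h_1,\dots,h_k$ and elements $\zeta_0,\dots,\zeta_k\in\Lambda$ such that
\begin{equation}\label{rel}
\sum_{j=0}^k\,(h_j^*\zeta_j-\zeta_j)=0,
\end{equation}
and such that the integral of $\kappa(\zeta_0)$ along the fibers of $X\to Y$ is a non-zero constant
multiple of $\vol_Y$.
\end{prop}

To prove this we extend scalars to $\Bbbk=\Q(i)$, so that
$\Lambda_\Bbbk=\bigwedge^{N+1}_\Bbbk C^\infty(X,\C)$. Put $\cB=C^\infty(Y,\C)$ and
$\cR=C^\infty(X_1,\C)$. Let $\Omega_\cB$, $\Omega_\cR$ be the modules of {\it algebraic} K\"ahler
differentials over $\Bbbk$. They are much larger than the modules of smooth $1$-forms \cite{Go}.
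Let $\cT$ be the $n$-th tensor power of $\Omega_\cR$ over $\cR$.

\subsection{Rotations and the Leibniz rule}
For $b,f_1,\dots,f_n\in\cR$, define
$$
\langle b;f_1,\dots,f_n\rangle=
b\,(u_1\cdots u_n)^{-2}\wedge u_1\wedge f_1u_1\wedge\dots\wedge u_n\wedge f_nu_n\ \in\Lambda_\Bbbk .
$$

\begin{lem}\label{leib}
The assignment $b\,df_1\ot\dots\ot df_n\mapsto\langle b;f_1,\dots,f_n\rangle$ defines a
$\Bbbk$-linear map from $\cT$ to the space of $K$-coinvariants of $\Lambda_\Bbbk$, equivariant under the
diffeomorphisms of $X_1$. Moreover,
\begin{equation}\label{kap}
\kappa\langle b;f_1,\dots,f_n\rangle=\pm\, i^n(2n+1)\;b\,df_1\wedge\dots\wedge df_n\wedge dt_1\wedge\dots\wedge dt_n,
\end{equation}
with a sign depending only on $n$.
\end{lem}

\begin{proof}
We must check the Leibniz rule in each $f_j$. Fix $j$ and the other $f_i$. Denote by
$[b;f,f']$ the class of the wedge in which $u_j\wedge f_ju_j$ is replaced by $fu_j\wedge f'u_j$.
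It is trilinear, and antisymmetric in $f,f'$. Rotating the $j$-th circle by $\xi:X_1\to\T$ gives
$$
[b\,\xi^{-2};\xi f,\xi f']=[b;f,f'] .
$$
Let $a\in\cR$ be real, let $\epsilon\in\Q$, and put $a_\pm=1\pm i\epsilon a$. Take $\xi=a_+/a_-$, and
replace $b,f,f'$ by $ba_+^2$, $fa_-$, $f'a_-$. This yields
$$
[ba_-^2;a_+f,a_+f']=[ba_+^2;a_-f,a_-f'] .
$$
Both sides are polynomials in $\epsilon$. Comparing the linear terms, we find
$$
[b;af,f']+[b;f,af']=2\,[ab;f,f'],
$$
and by linearity this holds for complex $a$ as well. Now put $f=1$, and add the same identity with $a$ and
$f'$ interchanged. The terms $[b;a,f']$ and $[b;f',a]$ cancel, leaving the Leibniz rule
$$
[b;1,af']=[ab;1,f']+[f'b;1,a] .
$$
Equivariance is clear.

In local coordinates, $\kappa$ is the determinant whose rows are $F=(F_0,\dots,F_N)$ and its partial
derivatives. We may divide each column by the corresponding monomial in the $u_j$, since the
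product of these monomials is $1$. Then the row $F$ is $(b;1,f_1;\dots;1,f_n)$. The row
$\partial F/\partial t_j$ is $i\,(-2b;0,0;\dots;1,f_j;\dots;0,0)$, and a derivative $\partial$ along $X_1$ gives
$(\partial b;0,\partial f_1;\dots;0,\partial f_n)$. Subtracting $i^{-1}\sum_j\partial F/\partial t_j$ from
the first row turns it into $((2n+1)b;0,\dots,0)$, and \eqref{kap} follows.
\end{proof}

\subsection{Translations and the chain rule}
K\"ahler differentials are local, in the sense that
\begin{equation}\label{loc}
\chi b=b\quad\text{and}\quad \chi f=0\qquad\Longrightarrow\qquad b\,df=b\chi\,df=-bf\,d\chi=0 .
\end{equation}
Fix a function $\chi_0(w)$ of integral $1$, supported in the cube $|w|_\infty<1/4$. For
$\Theta\in\Omega_\cB^{\ot p}$ we put
$$
[\Theta]=\chi_0\ \Theta\ot dw_0\ot\dots\ot dw_d\ \in\cT .
$$
By \eqref{loc}, $w_j$ may stand here for any element of $\cR$ equal to $w_j$ near the support of $\chi_0$.
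We write $\equiv$ for congruence modulo $\sum_j(T_j^*-1)\cT$.

\begin{lem}\label{chain}
If the smooth tensor field on $Y$ defined by $\Theta$ is zero, then $[\Theta]\equiv0$.
\end{lem}

\begin{proof}
{\it Step 1: reduction.} Let $e_j=e^{ix_j}$ be the coordinates on $\T^d$. We restrict functions
from $\T^d$ to $Y$ without changing notation. For $f\in C^\infty(\T^d,\C)$ put
$$
Df=df-\sum_{j=1}^d\partial_jf\cdot\varpi_j\ \in\Omega_\cB,\qquad\text{where }\ \varpi_j=-i\,e_j^{-1}de_j .
$$
Modulo the elements $Df$, the module $\Omega_\cB$ is generated by the $\varpi_j$, and
$\sum\partial_jf\cdot\varpi_j=0$ whenever $f$ vanishes on $Y$. The differentials of such functions $f$ generate the
sections of the conormal bundle. Hence the $Df$ generate the kernel of the surjection from
$\Omega_\cB$ onto the smooth $1$-forms. By right exactness of the tensor product, it suffices to treat
$$
\Theta=b\ \Theta_1\ot Df\ot\Theta_2,
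$$
where $b\in\cB$ and $\Theta_1,\Theta_2$ are tensors over $\cB$. We split the Fourier series of $f$ according to
orthants. Replacing some of the $e_j$ by their inverses, which does not affect the argument below, we may assume that
$$
f=\sum_{k\in\N^d}\hat f_k\,e^k,\qquad e^k=e_1^{k_1}\cdots e_d^{k_d},\quad \N=\{0,1,\dots\}.
$$

{\it Step 2: functions of moderate growth.} Let $\cS\subset\cR$ be the ideal of Schwartz functions on
$Y\times\R^{d+1}$, extended by zero. Let $\cO$ be the ring of smooth functions on $Y\times\R^{d+1}$ whose
derivatives all have polynomial growth. Consider a positive function $E(w)\in\cS$ such that the derivatives of
positive order of $\log E$ are bounded, and put
$$
\cS_E=\{F\in\cS:\ F/E^l\in\cS\ \text{ for all } l\}.
$$
Any finite subset of $\cS$ lies in $\cS_E$ if $E$ decreases slowly enough. We choose $E$ so that
$\cS_E$ contains the finitely many coefficients $\tilde b$ occurring below.

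The ring $\cR[1/E]$ contains $\cO$, and $\cS_E$ is a module over it. Both are invariant under translations,
because $T_j^*E/E$ and its inverse lie in $\cO$. Since K\"ahler differentials commute with localization, there is a translation
equivariant map
$$
\cS_E\ot_{\cR[1/E]}\Omega_{\cR[1/E]}^{\ot n}=\cS_E\ot_\cR\cT\longrightarrow\cT .
$$
Thus $F\,dF_1\ot\dots\ot dF_n$ is a well defined element of $\cT$ for $F\in\cS_E$ and $F_i\in\cO$. It obeys the
usual algebraic rules, including \eqref{loc}. Note that $T_j^*dw_i=dw_i$.

{\it Step 3: families.} Let $\chi_1(w)$ be equal to $1$ for $|w|_\infty\le1/3$, and supported in
$|w|_\infty<1/2$. Consider families indexed by $\Z^{d+1}$: a family $\mathbf b=(b_k)$ in $\cB$, rapidly
decreasing in each $C^r$-norm, and a family $\mathbf f=(f_k)$ in $C^\infty(\T^d,\C)$, bounded in each
$C^r$-norm. Put
$$
\tilde b=\sum_k\chi_0(w-k)\,b_k,\qquad \tilde f=\sum_k\chi_1(w-k)\,f_k,\qquad
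D\tilde f=d\tilde f-\sum_j\widetilde{\partial_jf}\cdot\varpi_j,
$$
$$
P(\mathbf b,\mathbf f)=\tilde b\ \,\Theta_1\ot D\tilde f\ot\Theta_2\ot dw_0\ot\dots\ot dw_d\ \in\cT .
$$
This expression has the following properties.
\begin{enumerate}
\item[(a)] It is $\Bbbk$-bilinear. By \eqref{loc}, it depends only on those $f_k$ for which $b_k\ne0$.
\item[(b)] $P(\mathbf b,e_j^{\pm1}\mathbf f)=P(e_j^{\pm1}\mathbf b,\mathbf f)$, since $De_j=0$.
\item[(c)] If $\boldsymbol\rho$ is a family in $\Bbbk$ with finitely many values, then
$P(\mathbf b,\boldsymbol\rho\,\mathbf f)=P(\boldsymbol\rho\,\mathbf b,\mathbf f)$ and $P(\mathbf b,\boldsymbol\rho)=0$.
To see this, split $\mathbf b$ according to the value of $\boldsymbol\rho$ and use (a).
\item[(d)] Its class modulo $\equiv$ is unchanged when both families are shifted by the same vector.
\end{enumerate}

{\it Step 4: Horner's scheme.} Choose a sequence $\ve(0)=1,\ve(1),\dots$ whose successive ratios are
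$1$ or $1/2$, and put $\ve_k=\ve(k_1)\cdots\ve(k_d)$. We take it rapidly decreasing, but so slowly that
$\hat f_k/\ve_k$ is still rapidly decreasing. Identify $\N^d$ with $\{0\}\times\N^d\subset\Z^{d+1}$, and define
\begin{align*}
f^{(j)}_k&=\ve_k^{-1}\sum_{l\in\N^d,\ l_1=\dots=l_{j-1}=0}\hat f_{k+l}\,e^l
&&(k\in\N^d,\ \ 1\le j\le d+1),\\
b^{(j)}_k&=\ve_k\,e^k\,b &&(k\in\N^j\times\{0\},\ \ 0\le j\le d),
\end{align*}
all other entries being zero. These families are bounded and rapidly decreasing, respectively, and
$[\Theta]=P(\mathbf b^{(0)},\mathbf f^{(1)})$. With $\delta_j$ the $j$-th basis vector and
$\rho_k=\ve_{k+\delta_j}/\ve_k$, one has, for $k\in\N^j\times\{0\}$,
$$
f^{(j)}_k=f^{(j+1)}_k+\rho_k\,e_j\,f^{(j)}_{k+\delta_j},\qquad
\rho_k\,e_j\,b^{(j)}_k=b^{(j)}_{k+\delta_j} .
$$
Properties (a)--(d) therefore give
$$
P(\mathbf b^{(j)},\mathbf f^{(j)})\equiv P(\mathbf b^{(j)},\mathbf f^{(j+1)})+P(\mathbf b^{(j)}-\mathbf b^{(j-1)},\mathbf f^{(j)}),
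$$
that is, $P(\mathbf b^{(j-1)},\mathbf f^{(j)})\equiv P(\mathbf b^{(j)},\mathbf f^{(j+1)})$. Consequently
$[\Theta]\equiv P(\mathbf b^{(d)},\mathbf a)$, where $a_k=\hat f_k/\ve_k$ is a bounded family of constants.

{\it Step 5: binary expansion.} By (a) and (c) we may take real and imaginary parts and subtract integer parts,
and so assume that $a_k\in[0,1)$. We now use the remaining index $k_0$. For $k_0\ge0$ and $k\in\N^d$, let $a'_{(k_0,k)}$ be the
fractional part of $2^{k_0}a_k$, and let $b'_{(k_0,k)}=2^{-k_0}b^{(d)}_k$. All other entries are zero. Since
$a'_{(k_0,k)}-\frac12a'_{(k_0+1,k)}\in\{0,\frac12\}$, properties (a), (c) and (d) give
$$
P(\mathbf b',\mathbf a')\equiv P(\mathbf b'-\mathbf b^{(d)},\mathbf a').
$$
Hence $P(\mathbf b^{(d)},\mathbf a)=P(\mathbf b^{(d)},\mathbf a')\equiv0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cycle}]
Choose $\Theta\in\Omega_\cB^{\ot p}$ defining the alternating tensor $\vol_Y$. Lemma \ref{chain} applies
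to $g^*\Theta-\Theta$, so that $h_0^*[\Theta]-[\Theta]\in\sum_j(T_j^*-1)\cT$. Write $[\Theta]$ as a finite sum
of terms $b\,df_1\ot\dots\ot df_n$ with $b,f_i\in\cR$, and let $\zeta_0$ be the corresponding sum of wedges
$\langle b;f_1,\dots,f_n\rangle$. Lemma \ref{leib} then gives a relation \eqref{rel} in $\Lambda_\Bbbk$. By
\eqref{kap}, $\kappa(\zeta_0)$ is a non-zero multiple of $\chi_0\,\vol_Y\wedge dw\wedge dt$. It remains to
take the real or the imaginary part.
\end{proof}

\subsection{From cycles to foliations}
For $F\in\cA$ we write $A_F$ for the diffeomorphism $(x,\pw)\mapsto(x,A_{F(x)}\pw)$ of $X\times W$.

\begin{prop}\label{fol}
In the situation of Proposition \ref{cycle}, let $b\in\cA$ satisfy $\int_Xb\,\kappa(\zeta_0)\ne0$. Then there is
a suspension with fiber $X\times W$, over a closed connected oriented manifold, with non-zero Godbillon-Vey class, whose
holonomy group lies in the group generated by $\Gamma$, the $A_F$, the $h_j\times\id$ for $j\ge1$, and
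\begin{equation}\label{hol}
(x,\pw)\mapsto(h_0^{-1}x,\ B_{b(x)}\pw).
\end{equation}
\end{prop}

\begin{proof}
A tuple $F=(F_0,\dots,F_N)$ defines a homomorphism $\pi_1(\T^{N+1})\to\cA$, represented by the closed
$\cA$-valued form $\alpha_F=\sum F_i\,d\tau_i$, where $\tau_i\in\R/\Z$. The class of $(\T^{N+1},\alpha_F)$
in the oriented bordism group of the discrete group $\cA$ is additive in each $F_i$, as one sees from the product
of a pair of pants with $\T^N$. It vanishes if two of the $F_i$ coincide, because then the torus has a circle factor on which the
homomorphism is trivial. So this class depends only on $F_0\wedge\dots\wedge F_N$, and it defines a homomorphism on $\Lambda$.

Write each $\zeta_j$ as a finite sum of decomposable wedges. For each term $F$ of $\zeta_j$, take a cylinder
$[0,1]\times\T^{N+1}$ with first coordinate $s$. Label its two ends by $\alpha_F$ and $\alpha_{h_j^*F}$.
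By \eqref{rel}, the union of all the ends bounds a compact oriented manifold $Q$ over which the homomorphisms
extend. Represent the extension by a closed form $\alpha$ on $Q$, with values in a finite dimensional subspace of $\cA$, which equals
the prescribed forms on a collar.

Now glue the products $[0,1]\times\T^{N+1}\times X$ to $Q\times X$. At $s=0$ use the identity, and at $s=1$
use $(1,\tau,h_jx)\sim(\tau,x)$. The result is a closed oriented manifold $M$ of dimension $2N+2$, which is a
foliated $X$-bundle. The forms $\alpha$ and $\alpha_F$ fit together to a smooth $1$-form $\alpha$ on $M$, closed
along the leaves. On a cylinder,
\begin{equation}\label{cyl}
\alpha\wedge(d\alpha)^N=\pm N!\ \kappa(F)\wedge d\tau_0\wedge\dots\wedge d\tau_N,
\end{equation}
with a universal sign. Let $\varrho(s)$ be a bump function on $(0,1)$ of integral $1$. We put
$\beta=b(x)\varrho(s)\,ds$ on the cylinders belonging to $\zeta_0$, and $\beta=0$ elsewhere.

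The function $u=-\sum_j\log(1+w_j^2)$ is integrable on $X$, and $e^u\mu$ is a smooth volume. Use this volume as
transverse density over $Q$, and interpolate its logarithm along the cylinders by means of $\varrho$. Since
$h_j$ preserves $\mu$, we obtain $\eta_M=0$ over $Q$, and
$$
\eta_M=(u\circ h_j^{-1}-u)\,\varrho(s)\,ds
$$
on the cylinders belonging to $\zeta_j$. By \eqref{cyl}, the integral $\int_M\eta_M\wedge\alpha\wedge(d\alpha)^N$ is a multiple of
$$
\sum_j\int_X(u\circ h_j^{-1}-u)\,\kappa(\zeta_j)=\int_Xu\ \kappa\Big(\sum_j(h_j^*\zeta_j-\zeta_j)\Big)=0 .
$$
Thus Proposition \ref{gv} applies, and by \eqref{cyl} the Godbillon-Vey number of the twisted product is a non-zero
multiple of $\int_Xb\,\kappa(\zeta_0)$. The twisted product is a foliated bundle with fiber $X\times W$. The holonomy along loops in $Q$ and in the tori
consists of maps $A_F$. The holonomy across a cylinder is $h_j^{-1}\times\id$ for $j\ge1$, and \eqref{hol} for $j=0$.
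Finally, we keep a component of the base over which the Godbillon-Vey number is non-zero.
\end{proof}

\subsection{The realization theorem}

\begin{thm}\label{main}
For every conservative system $(S,\varphi,c)$ there is a transversely oriented foliation $\cF$ of a closed oriented manifold
such that $\GV(\cF)\neq0$, the algebra $\cM(\cF)$ is injective, and $\Mod(\varphi,c)$ is a quotient of $\Mod(\cF)$.
If $\varphi$ is ergodic, then $\cM(\cF)$ is a factor and
$$
\Mod(\cF)\cong\Mod(\varphi,c).
$$
\end{thm}

\begin{proof}
We use two copies of $S$, one for each half of $W$. Let $Y=S\times S$, with points $(x_1,x_2)$, and apply
Proposition \ref{cycle} to $g=\varphi_{-1}\times\id$. Define a flow $\Phi_t$ on $X\times W$ by
$$
x_1\mapsto\varphi_tx_1,\qquad \pw\mapsto B_{c_t(x_1)/2}\,\pw,
$$
the other coordinates being fixed. Take $b=c_1(x_1)/2$, so that \eqref{hol} is $\Phi_1$. Since
$\int_Sc_1\vol=\int_Sc\,\vol\neq0$, Proposition \ref{fol} applies.

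Let $G$ be generated by the resulting holonomy group together with
\begin{itemize}
\item $\Gamma$, $A_1$, $A_{\sqrt2}$, $\Phi_1$ and $\Phi_{\sqrt2}$;
\item a finitely generated dense subgroup of $\R^{d+1}\times\T^n$, translating $(w,t)$;
\item $\sigma_1=J\iota_\ell$;
\item the map $\sigma_2$ which exchanges $x_1,x_2$ and applies $\iota_m$, composed with $J$ if this is needed to
preserve the orientation.
\end{itemize}
By Lemma \ref{enlarge}, $G$ is the holonomy group of a suspension $\cF$ with $\GV(\cF)\ne0$.

We have $G\subset\hat\Gamma\times G_0$, where $G_0$ has a normal series with the following abelian quotients: the
group $C^\infty(X,\R^4)$ of fiberwise rescalings of the four half-axes of $\ell$ and $m$; the group $K$; the group of
translations in $w$ and of maps $\varphi_t\times\varphi_{t'}$; and the group generated by the sign changes and the exchange.
So $G_0$ is solvable. It preserves the direction of $v$, and $\cM(\cF)$ is injective by Lemma \ref{inj}.

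We compute Jacobians relative to $\mu\times d\bar v\,d\bar\ell$. Define $\pi:X\times W\to S$ by
$$
\pi=x_1\ \ \text{on }m>0,\qquad \pi=x_2\ \ \text{on }m<0 .
$$
On $m>0$ one has $\pi\circ\Phi_t=\varphi_t\circ\pi$ and $\log{\rm Jac}\,\Phi_t=c_t\circ\pi$, by \eqref{AB}. On $m<0$
the flow $\Phi_t$ preserves both $\pi$ and the measure. So do, everywhere, all the other transformations used to generate $G$. Therefore
$\pi\times\id$ pulls back the invariant functions on $S\times\R$ to $G$-invariant functions on $X\times W\times\R$.
This exhibits $\Mod(\varphi,c)$ as a quotient of $\Mod(\cF)$.

Suppose now that $\varphi$ is ergodic, and let $F$ be a bounded $G$-invariant function on $X\times W\times\R$.
Restrict it to the quadrant $\ell,m>0$. It is independent of $\bar v$, by the ergodicity of $\Gamma$ on $\R^2$. It is
independent of $\bar\ell$, $w$ and $t$, being invariant under dense groups of translations in these variables. Thus
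$F=F(x_1,x_2,r)$. On this quadrant $\sigma_2\Phi_t\sigma_2^{-1}$ acts by $\varphi_t$ on $x_2$ alone, with Jacobian $1$.
Invariance for $t\in\Z+\sqrt2\,\Z$ implies invariance for all $t$, so $F$ is independent of $x_2$. In the same way,
invariance under $\Phi_t$ shows that $F(x_1,r)$ belongs to $L^\infty(\Mod(\varphi,c))$. Finally, $\sigma_1$ and $\sigma_2$
permute the quadrants transitively, preserving $\pi$ and the measure. Hence $F$ is a pull-back by $\pi\times\id$ on all four
quadrants, and the two flows are isomorphic.
\end{proof}

\subsection{Application to injective factors}
Theorems \ref{nec} and \ref{main} combine into the following criterion.

\begin{cor}\label{crit}
An ergodic flow is a quotient of the flow of weights of a foliation with non-zero Godbillon-Vey class if and only if it
is a quotient of the Mackey range of a conservative system. The foliation can then be taken on a closed manifold.
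\end{cor}

Call a factor a {\it Godbillon-Vey factor} if it is the von Neumann algebra of a foliation of a closed manifold with
non-zero Godbillon-Vey class.

\begin{cor}\label{factors}
Let $\cM$ be an injective factor of type {\rm III} with separable predual.
\begin{enumerate}
\item If the flow of weights of $\cM$ is isomorphic to a volume preserving smooth flow on a closed connected oriented
manifold, then $\cM$ is a Godbillon-Vey factor. In particular, there are Godbillon-Vey factors of every type
${\rm III}_\lambda$, $0\le\lambda\le1$.
\item If the flow of weights of $\cM$ is a Bernoulli flow, then $\cM$ is a Godbillon-Vey factor if and only if the entropy
of this flow is finite.
\item There is such a factor $\cM$ whose flow of weights preserves a probability measure, and which is not the algebra of any foliation with non-zero
Godbillon-Vey class.
\end{enumerate}
\end{cor}

\begin{proof}
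For (1), apply Theorem \ref{main} with $c=-1$ and use the classification of injective factors. A point gives type
${\rm III}_1$, a circle gives type ${\rm III}_\lambda$, and an irrational linear flow on $\T^2$ gives type ${\rm III}_0$.

The geodesic flow of a closed hyperbolic surface is Bernoulli \cite{OW}, and its rescalings take all finite positive entropies.
Bernoulli flows of equal entropy are isomorphic \cite{O}. Hence (2) follows from (1) and Theorem \ref{nec}.

For (3), take the injective factor whose flow of weights is the Bernoulli flow of infinite entropy \cite{O, Kr}, and apply
Theorem \ref{nec}.
\end{proof}

\begin{rem}
{\em Two points are left open. Corollary \ref{crit} characterizes the quotients of the flows of weights, and we do not know whether
each of these quotients is itself the flow of weights of a Godbillon-Vey factor. Also, with $d=2p$ the construction
has codimension $12\dim S+5$. Proposition \ref{powers} lowers this to $2$ for periodic flows, but we have not determined the least
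codimension in which type ${\rm III}_0$ occurs.}
\end{rem}

\end{document}
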